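\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\nbar}{\overline{\mathfrak{n}}}
\newcommand{\bbar}{\overline{\mathfrak{b}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A short proof of Brylinski's identity for Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

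\begin{abstract}
Slofstra showed that, for an affine Kac-Moody algebra, Lusztig's $q$-analog of
the multiplicity of a dominant weight is the Poincar\'e series of the principal
Heisenberg filtration. We give a short proof by linear algebra in a
finite-dimensional Koszul complex. One commutator identity gives the Laplacian,
the Cauchy-Schwarz inequality makes harmonic cochains orthogonal to the image
of a de Rham differential, and the Poincar\'e lemma then gives cohomology
vanishing. The vanishing argument is the same in all types. Consequently the
$q$-analog at a dominant weight of an integrable highest-weight module has
non-negative coefficients for every symmetrizable Kac-Moody algebra.
\end{abstract}
\maketitle

\section{Introduction}

Fix a symmetrizable Kac-Moody algebra $\mfg$, with Weyl group $W$ and positive
roots $\Delta^+$, and an integrable highest-weight module $\mcL(\lambda)$.
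Lusztig's $q$-analog of the multiplicity of a weight $\mu$ is the polynomial
\[
 m^\lambda_\mu(q)=\sum_{\sigma\in W}(-1)^{\ell(\sigma)}
 K\big(\sigma(\lambda+\rho)-\rho-\mu;\,q\big),
\]
where
\[
 \sum_\beta K(\beta;q)e^{\beta}
 =\prod_{\alpha\in\Delta^+}(1-qe^{\alpha})^{-\mult\alpha}.
\]
Its value at $q=1$ is $\dim\mcL(\lambda)_\mu$.

For $\mfg$ of finite type and $\mu$ dominant, these polynomials are essentially
affine Kazhdan-Lusztig polynomials \cite{lusztig}. Brylinski \cite{bryl}
identified them with the Poincar\'e series of the filtration of
$\mcL(\lambda)_\mu$ by kernels of powers of a principal nilpotent, subject to a
vanishing theorem that Broer \cite{broer} later proved for all dominant $\mu$.
An algebraic proof is due to Joseph, Letzter, and Zelikson \cite{jlz}. Viswanath
\cite{vis} studied the polynomials for general $\mfg$. Braverman and Finkelberg
\cite{bf} conjectured an affine version of Brylinski's identity, and Slofstra
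\cite{slofstra} proved it in a corrected form, suggested by Teleman, in which
the filtration is defined by the principal Heisenberg subalgebra. See
\cite{gsv} for later work on this filtration.

Our aim is a simpler proof of Slofstra's theorem. The proof in \cite{slofstra}
obtains cohomology vanishing from Nakano's identity on a semi-infinite complex
\cite{tel}, an evaluation of the semi-infinite cocycle, a curvature calculation,
the loop realization of $\mfg$, and a dense orbit in a Levi subalgebra. It
identifies the filtration using the Kac-Moody group and an embedding of
Borel-Weil type. We also use a Laplacian, but need none of these ingredients.
There are three changes. First, the Laplacian is read off from one commutator of
derivations (Lemma \ref{L:commutator}). Second, we do not determine the harmonic
cochains. We only show that they are orthogonal to the image of a de Rham
differential (Lemma \ref{L:harmonic}), and vanishing follows formally. Third,
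the filtration is linked to cohomology by an explicit formula.

The second change also makes the argument independent of the type of $\mfg$. In
indefinite type, \cite[Section 5]{slofstra} proves vanishing and non-negativity
when the support of $\lambda-\mu$ has only finite and affine components, and
leaves open whether this condition is needed. We show that it is not.

The plan of combining an Euler characteristic with a vanishing theorem and a
filtration by polynomial degree comes from \cite{bryl,fgt,slofstra}, and our
metric is the K\"ahler metric of \cite{tel,fgt,slofstra}, up to the choice of
weights. The Laplacian formula is a form of the one in
\cite[Section 4]{slofstra}, so it is the derivation and the use of the formula
that are new. Its prototype for $\mfg[z]$ is due to Fishel, Grojnowski, and
Teleman \cite[Section 3]{fgt}, who also verify it without Nakano's identity by
a direct calculation on quadratic expressions. The final induction is modelled
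on the $\partial\bar\partial$-lemma \cite{dgms}.

\subsection{Organization}
Section \ref{S:statements} states the main theorem and deduces it from two
results, which are proved in Sections \ref{S:reduction} and \ref{S:vanishing}.
Section \ref{S:indefinite} records the consequences for other types.

\subsection{Notation and terminology}
Our reference for Kac-Moody algebras is \cite{kac}. Write
$\mfg=\nbar\oplus\mfh\oplus\mfn$, $\mfb=\mfh\oplus\mfn$, and
$\bbar=\mfh\oplus\nbar$. The simple roots are $\alpha_i$, $i\in I$. The
principal grading $\mfg=\bigoplus\mfg_j$ is the eigenspace decomposition of an
element $\rho^\vee\in\mfh$. A standard invariant bilinear form $(\,,)$
identifies $\mfh$ with $\mfh^*$. It satisfies $(\alpha_i,\alpha_j)\le0$ for
$i\ne j$, and $\mu$ is dominant when all $(\mu,\alpha_i)\geq0$. Let
$y\mapsto y^\dagger$ be the anti-linear anti-involution that fixes the real form
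$\mfh_\R$ and exchanges the positive and negative Chevalley generators.

Throughout, $\lambda$ is dominant integral and real on $\mfh_\R$, and
$V=\mcL(\lambda)$. We use the Weyl-Kac character formula
\cite[Theorem 10.4]{kac} and the following unitarity theorem
\cite[Theorem 11.7]{kac}. The Hermitian form
$\langle y,z\rangle=(y,z^\dagger)$ is positive-definite on $\nbar\oplus\mfn$,
and $V$ has an inner product in which $y^\dagger$ is adjoint to $y$.

Choose an orthonormal basis of $\nbar$ consisting of root vectors
$f_a\in\mfg_{-\beta_a}$, and put $e_a=f_a^\dagger$, so that $\{e_a\}$ is the
dual basis of $\mfn$. The simple root vectors among them are written $e_i,f_i$;
thus $[e_i,f_i]=\alpha_i$. Put
\[
 \beta_a=\sum_i n_{ai}\alpha_i,\qquad h_a=\sum_i n_{ai}.
\]
The graded dual of $\mfn$ is $\mfn^*$, and $\{A,B\}$ means $AB+BA$.

\section{The affine Brylinski filtration}\label{S:statements}

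Suppose that $\mfg$ is affine, and let $e=\sum c_ie_i$, with all $c_i\neq0$, be
a principal nilpotent. The elements $y\in\mfg$ with $[y,e]$ central form the
principal Heisenberg subalgebra $\mfs$. Its positive part
$\mfs_+=\mfs\cap\mfn$ is graded and abelian \cite[Sections 14.2--14.4]{kac}.

\begin{defn}
The \emph{Brylinski filtration} of $V_\mu$ is
\[
 {}^{\mfs}F^pV_\mu=\{v\in V_\mu: z^{p+1}v=0\text{ for every }z\in\mfs_+\}.
\]
Its Poincar\'e series is
${}^{\mfs}P^\lambda_\mu(q)=\sum_p q^p\dim{}^{\mfs}F^pV_\mu/{}^{\mfs}F^{p-1}V_\mu$.
\end{defn}

\begin{theorem}[Slofstra]\label{T:main}
If $\mfg$ is affine and $\mu$ is a dominant weight of $V$, then
${}^{\mfs}P^\lambda_\mu(q)=m^\lambda_\mu(q)$.
\end{theorem}

For any symmetrizable $\mfg$, let
\[
 C^{k,p}=\big(\Lambda^k\mfn^*\otimes S^p\mfn^*\otimes V\big)_\mu,
 \qquad C=\bigoplus_{k,p}C^{k,p}.
\]
The space $C$ is finite-dimensional. Let $d:C^{k,p}\to C^{k+1,p}$ be the Koszul
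differential of $\mfn$ with coefficients in $S^p\mfn^*\otimes V$, and let
$H^{k,p}$ be its cohomology. In the notation of \cite{slofstra}, $H^{k,p}$ is
$H^k_{cts}(\hat\mfb,\mfh;V\otimes S^p\hat\mfn^*\otimes\C_{-\mu})$.

\begin{theorem}\label{T:vanishing}
If $\mfg$ is symmetrizable and $\mu$ is a dominant weight of $V$, then
$H^{k,p}=0$ for all $k>0$ and all $p$.
\end{theorem}

\begin{prop}\label{P:filtration}
For symmetrizable $\mfg$, the space $V_\mu$ has a finite filtration
$0=F^{-1}\subset F^0\subset\cdots$ with injections $F^p/F^{p-1}\to H^{0,p}$.
If $\mfg$ is affine, then $F^p={}^{\mfs}F^pV_\mu$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:main} from these two results]
By Theorem \ref{T:vanishing} and the Weyl-Kac formula,
\begin{align*}
 \sum_p q^p\dim H^{0,p}&=\sum_{k,p}(-1)^kq^p\dim C^{k,p}\\
 &=[e^\mu]\ \ch V\prod_{\alpha\in\Delta^+}
 \Big(\frac{1-e^{-\alpha}}{1-qe^{-\alpha}}\Big)^{\mult\alpha}
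 =m^\lambda_\mu(q).
\end{align*}
Setting $q=1$ gives $\sum_p\dim H^{0,p}=\dim V_\mu$. So the injections of
Proposition \ref{P:filtration} are isomorphisms, and the left side is the
Poincar\'e series of $F$.
\end{proof}

This also proves the graded isomorphism $\gr V_\mu\cong\bigoplus_pH^{0,p}$,
which is the remaining assertion of \cite[Theorem 2.3]{slofstra}.

\section{From the filtration to cohomology}\label{S:reduction}

\subsection{Two differentials}
For $y\in\mfg$, write $x(y)\in S^1\mfn^*$ and $\theta(y)\in\Lambda^1\mfn^*$ for
the linear function $(y,\cdot)$ on $\mfn$. Both are zero when $y\in\mfb$. The
algebra $\Omega=\Lambda\mfn^*\otimes S\mfn^*$ is freely generated by the even
elements $x_a=x(f_a)$ and the odd elements $\theta_a=\theta(f_a)$.

Our basic operators on $\Omega\otimes V$ are \emph{derivations}, by which we
mean restrictions of graded derivations of $\Omega\otimes SV$ that preserve the
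degree in $V$. They can be defined and compared on the generators $x(w)$,
$\theta(w)$, and $v$. Here and below, $v\in V$ and $w\in\mfg_{-h}$ for some
$h>0$. The sums of operators that occur have finitely many non-zero terms on
each vector, since the weights of $\Omega\otimes V$ are bounded above.

For $y\in\mfg$, define an even derivation $L_y$ by
\[
 L_yx(w)=x([y,w]),\qquad L_y\theta(w)=\theta([y,w]),\qquad L_yv=yv.
\]
For $y\in\mfb$ this is the natural action of $y$. The Koszul differential is the
odd derivation
\[
 dx(w)=\sum_a\theta_a\,x([e_a,w]),\quad
 d\theta(w)=\tfrac12\sum_a\theta_a\,\theta([e_a,w]),\quad
 dv=\sum_a\theta_a\,e_av,
\]
and it satisfies Cartan's formula $\{d,\partial/\partial\theta_a\}=L_{e_a}$.
The coefficient of $f_b$ in $[e_a,w]$ is $-(w,[e_a,e_b])$. It is antisymmetric
in $a,b$, and is zero unless $h_a+h_b=h$. Therefore
\begin{equation}\label{E:skew}
 d\theta(w)=\sum_a\frac{h-h_a}{h}\,\theta_a\,\theta([e_a,w]),
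 \qquad \sum_a x_a\,x([e_a,w])=0.
\end{equation}
We also need a rescaled de Rham differential and its homotopy,
\[
 \delta=\sum_a h_a\theta_a\frac{\partial}{\partial x_a}:C^{k,p}\to C^{k+1,p-1},
 \qquad \kappa=\sum_a x_a\frac{\partial}{\partial\theta_a}.
\]

\begin{lemma}\label{L:poincare}
We have $\delta^2=0$ and $d\delta=-\delta d$. If $(k,p)\neq(0,0)$, then every
$\delta$-closed element of $C^{k,p}$ is $\delta$-exact.
\end{lemma}
\begin{proof}
Clearly $\delta^2=0$. The derivation $\{d,\delta\}$ kills $v$ and $\theta(w)$,
and it kills $x(w)$ by the first identity in \eqref{E:skew}. The derivation
$E=\{\delta,\kappa\}$ multiplies $x_a$ and $\theta_a$ by $h_a$ and kills $v$. It
commutes with $\delta$ and is invertible on $C^{k,p}$ for $(k,p)\ne(0,0)$.
\end{proof}

\subsection{The degree filtration}
Regard elements of $C^{0,p}$ as homogeneous polynomial maps $\mfn\to V$. Let $G$
be the inverse of $\rho^\vee-(\mu,\rho^\vee)$ on $\bigoplus_{\nu>\mu}V_\nu$. For
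$v\in V_\mu$, define $v_p\in C^{0,p}$ by
\[
 v_0=v,\qquad v_{p+1}(z)=-G\,z\,v_p(z)\qquad(z\in\mfn),
\]
and set $F^p=\{v\in V_\mu:v_{p+1}=0\}$. This is an increasing filtration with
$F^{-1}=0$, and $F^p=V_\mu$ for large $p$.

\begin{lemma}\label{L:symbol}
We have $dv_p=-\delta v_{p+1}$. Hence $v\mapsto v_p$ induces an injection
$F^p/F^{p-1}\to H^{0,p}$.
\end{lemma}
\begin{proof}
By induction on $p$, the element $\delta v_p$ is $d$-closed, so $dv_p$ is
$\delta$-closed. Lemma \ref{L:poincare} gives $\psi\in C^{0,p+1}$ with
$\delta\psi=-dv_p$. Applying $\kappa$, we get $E\psi=-\sum_ax_aL_{e_a}v_p$. By
the second identity in \eqref{E:skew}, the right side is the map
$z\mapsto-z\,v_p(z)$. On $C^{0,p+1}$, the operator $E$ acts as
$\rho^\vee-(\mu,\rho^\vee)$ on the factor $V$. So $\psi=v_{p+1}$.
\end{proof}

\subsection{Restriction to the principal Heisenberg}
In this subsection $\mfg$ is affine. The next lemma is an infinitesimal
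substitute for the density statement in \cite[Section 3]{slofstra}, and the
first paragraph of its proof follows the argument given there.

\begin{lemma}\label{L:restrict}
If $\psi\in C^{0,p}$ is $d$-closed and vanishes on $\mfs_+$, then $\psi=0$.
\end{lemma}
\begin{proof}
We first show that $\mfn=\mfs_++[\mfb,e]$. After an automorphism rescaling the
root vectors, we may assume that all $c_i>0$ and that
$[e,e^\dagger]=\sum c_i^2\alpha_i$ is the null root, which is central in $\mfg$.
In degree one, $[\mfh,e]=\mfg_1$. If $j\ge2$ and $z\in\mfg_j$ is orthogonal to
$[e,\mfg_{j-1}]$, then $[e^\dagger,z]=0$. Hence
$\|[e,z]\|^2=\langle[e,[e^\dagger,z]],z\rangle=0$, and $z\in\mfs_+$.

Since $\psi$ is closed and has weight $\mu$, its directional derivatives satisfy
\[
 (\partial_{[y,z]}\psi)(z)=(y-\mu(y))\,\psi(z)\qquad(y\in\mfb,\ z\in\mfn),
\]
where $\mu$ is extended by zero on $\mfn$. Suppose that $\psi\neq0$, and let
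$\phi$ be the lowest non-zero homogeneous term of $z\mapsto\psi(e+z)$, say of
degree $r$. Substituting $e+z$ in the equation and taking terms of degree $r-1$
gives $\partial_{[y,e]}\phi=0$. So $\phi$ is invariant under translation by
$[\mfb,e]$. It also vanishes on $\mfs_+$, because $e\in\mfs_+$. Thus $\phi=0$,
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:filtration}]
By Lemma \ref{L:symbol}, it remains to compare the two filtrations. The map
$\tilde z\mapsto z=[\rho^\vee,\tilde z]$ is a bijection of $\mfs_+$, and $z$
commutes with $\tilde z$. So for $v\in V_\mu$,
\[
 \big(\rho^\vee-(\mu,\rho^\vee)\big)\tilde z^{\,n+1}v=(n+1)\,z\,\tilde z^{\,n}v,
\]
and induction gives $v_n(z)=(-\tilde z)^nv/n!$. Thus $v\in{}^{\mfs}F^pV_\mu$ if
and only if $v_n$ vanishes on $\mfs_+$ for all $n>p$. For $v\neq0$, the last
non-zero $v_n$ is $d$-closed, so by Lemma \ref{L:restrict} it does not vanish on
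$\mfs_+$. The condition is therefore equivalent to $v\in F^p$.
\end{proof}

\section{The vanishing theorem}\label{S:vanishing}

In this section $\mfg$ is any symmetrizable Kac-Moody algebra.

\subsection{The Laplacian}
Give $\Omega$ the inner product in which $\|1\|=1$, distinct monomials are
orthogonal, and the multiplication operators $x_a$, $\theta_a$ have adjoints
\[
 x_a^*=\frac{\partial}{\partial x_a},\qquad
 \theta_a^*=\frac1{h_a}\frac{\partial}{\partial\theta_a}.
\]
Give $\Omega\otimes V$ the tensor product inner product. Put $L_a=L_{f_a}$, so
that
\[
 L_a=1\otimes f_a+\sum_{b,c}\langle[f_a,f_c],f_b\rangle
 \big(x_bx_c^*+h_c\theta_b\theta_c^*\big).
\]
Taking adjoints shows that $L_a^*$ is the derivation which agrees with $L_{e_a}$
on $x(w)$ and $v$, and sends $\theta(w)$ to $\frac{h-h_a}{h}\theta([e_a,w])$. By
\eqref{E:skew} and Cartan's formula,
\begin{equation}\label{E:adjoint}
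 d=\sum_a\theta_aL_a^*,\qquad
 \{d,\theta_a^*\}=\frac{1}{h_a}L_{e_a}
 =\frac1{h_a}L_a^*+\sum_b\theta([e_a,f_b])\,\theta_b^*.
\end{equation}
For $y\in\bbar$, let $Q_y=\sum_b\theta([y,f_b])\,x_b^*$. This is the odd
derivation which sends $x(w)$ to $\theta([y,w])$ and kills the other generators.
Put $Q_a=Q_{f_a}$; then $Q_a^*=\sum_bx([e_a,f_b])\,\theta_b^*$.

Let $\{y_s\}$ be the basis of $\mfb$ formed by the $e_a$ and a basis of $\mfh$,
and let $\{y^s\}$ be the dual basis of $\bbar$. The following lemma is a form of
the cocycle identity for the standard Lie bialgebra structure on $\bbar$.

\begin{lemma}\label{L:commutator}
For $f\in\nbar$, we have the equality of operators
\[
 [d,L_f]=\sum_s\Big(Q_{y^s}\circ x([y_s,f])-L_{y^s}\circ\theta([y_s,f])\Big).
\]
\end{lemma}
\begin{proof}
Let $w_s$ be the component of $[y_s,f]$ in $\nbar$, which is zero for almost all
$s$. The commutators $[Q_{y^s},x(w_s)]$ and $[L_{y^s},\theta(w_s)]$ both equal
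$\theta([y^s,w_s])$. They cancel, so the right side is the derivation
\[
 R=\sum_s\big(x(w_s)Q_{y^s}-\theta(w_s)L_{y^s}\big).
\]
It is enough to compare $R$ and $[d,L_f]$ on generators. The tensor
$\sum_af_a\otimes e_a+\sum_sy_s\otimes y^s$, dual to the invariant form, is
itself invariant. Bracketing it with $f$ and applying $\theta$ to the first
factor gives, degree by degree,
\begin{equation}\label{E:casimir}
 \sum_a\big(\theta_a\otimes[e_a,f]+\theta([f_a,f])\otimes e_a\big)
 =-\sum_s\theta(w_s)\otimes y^s.
\end{equation}
Applied to $v\in V$, this says that $[d,L_f]v=Rv$.

Now let $(\xi,\epsilon)$ be $(x,1)$ or $(\theta,\frac12)$, so that
$d\xi(w)=\epsilon\sum_a\theta_a\xi([e_a,w])$. The component in $\mfb$ of an
element $z\in\mfg$ is $\sum_s(z,y^s)y_s$, whence
\[
 L_f\,\xi(z)=\xi([f,z])+\sum_s(z,y^s)\,\xi(w_s).
\]
Using this with $z=[e_a,w]$, then the Jacobi identity, and then
\eqref{E:casimir}, we find
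\begin{align*}
 \epsilon^{-1}[d,L_f]\,\xi(w)
 &=\sum_a\Big(\theta_a\,\xi([[e_a,f],w])+\theta([f_a,f])\,\xi([e_a,w])\Big)\\
 &\qquad-\sum_{a,s}(e_a,[w,y^s])\,\theta_a\,\xi(w_s)\\
 &=\sum_s\Big(-\theta(w_s)\,\xi([y^s,w])+\theta([y^s,w])\,\xi(w_s)\Big).
\end{align*}
For $\xi=x$ this is $Rx(w)$. For $\xi=\theta$ the two terms are equal, and the
sum is $2R\theta(w)$.
\end{proof}

For $i\in I$, put $T_i=\sum_an_{ai}x_a\theta_a^*$. These operators preserve $C$,
and $\delta^*=\sum_iT_i$.

\begin{prop}\label{P:laplacian}
On $C$, the Laplacian $\square=\{d,d^*\}$ is
\[
 \square=\sum_a\Big(\frac1{h_a}L_aL_a^*+Q_aQ_a^*\Big)
 +\sum_{i,j}(\alpha_i,\alpha_j)\,T_i^*T_j
 +\sum_a(\mu,\beta_a)\,\theta_a\theta_a^*.
\]
\end{prop}
\begin{proof}
By \eqref{E:adjoint} we have $d^*=\sum_aL_a\theta_a^*$, and so
\begin{align*}
 \square&=\sum_aL_a\{d,\theta_a^*\}+\sum_a[d,L_a]\theta_a^*\\
 &=\sum_a\frac1{h_a}L_aL_a^*+\sum_{a,b}L_a\theta([e_a,f_b])\theta_b^*
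 +\sum_a[d,L_a]\theta_a^*.
\end{align*}
Expand the last sum by Lemma \ref{L:commutator}. The terms with $y_s=e_b$ and
$y^s=f_b$ contribute
\[
 \sum_bQ_bQ_b^*-\sum_{a,b}L_b\theta([e_b,f_a])\theta_a^*,
\]
and the two double sums cancel. The terms with $y_s\in\mfh$ contribute
$\sum_a(L_{\beta_a}\theta_a-Q_{\beta_a}x_a)\theta_a^*$, where $\beta_a$ is viewed
in $\mfh$. Now $L_{\beta_a}$ acts on $C$ as $(\mu,\beta_a)$, while
$Q_{\beta_a}=-\sum_b(\beta_b,\beta_a)\theta_bx_b^*$. Writing $\beta_a$ and
$\beta_b$ in terms of simple roots gives the remaining two sums.
\end{proof}

\subsection{Harmonic cochains}
The term $\sum(\alpha_i,\alpha_j)T_i^*T_j$ need not be positive. The dominance
of $\mu$ and of $\lambda$ together compensate for this.

\begin{lemma}\label{L:harmonic}
Let $\mu$ be a dominant weight of $V$. If $\omega\in C$ and $\square\omega=0$,
then $\delta^*\omega=0$.
\end{lemma}
\begin{proof}
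Write $\lambda-\mu=\sum\ell_i\alpha_i$, and put
$N_i=\sum_an_{ai}\|\theta_a^*\omega\|^2$. The operator $\sum_an_{ai}x_ax_a^*$
multiplies a monomial in the $x_a$ of weight $-\beta$ by the coefficient of
$\alpha_i$ in $\beta$. On $C$ this coefficient is at most $\ell_i$, since all
weights of $V$ are $\leq\lambda$. So the Cauchy-Schwarz inequality gives
\[
 \|T_i\omega\|^2=\sum_an_{ai}\langle\theta_a^*\omega,x_a^*T_i\omega\rangle
 \le N_i^{1/2}\,\ell_i^{1/2}\,\|T_i\omega\|.
\]
Thus $T_i\omega=0$ for $i$ outside $Z=\{i:\ell_i>0\}$. For $i\in Z$, the vector
$\eta_i=T_i\omega/\ell_i$ satisfies $N_i\ge\ell_i\|\eta_i\|^2$. By Proposition
\ref{P:laplacian} and the dominance of $\mu$, with indices in $Z$,
\begin{align*}
 0=\langle\square\omega,\omega\rangle
 &\ge\sum_{i,j}\ell_i\ell_j(\alpha_i,\alpha_j)\langle\eta_j,\eta_i\rangle
 +\sum_i\ell_i(\mu,\alpha_i)\|\eta_i\|^2\\
 &=\sum_i\ell_i(\lambda,\alpha_i)\|\eta_i\|^2
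 -\frac12\sum_{i\neq j}\ell_i\ell_j(\alpha_i,\alpha_j)\|\eta_i-\eta_j\|^2,
\end{align*}
where the last step substitutes $\mu=\lambda-\sum\ell_j\alpha_j$. Every term of
the last line, taken with its sign, is non-negative. Hence $\eta_i$ is constant
on each connected component of $Z$ in the Dynkin diagram, and is zero whenever
$(\lambda,\alpha_i)>0$.

Each component $Z'$ contains an $i$ with $(\lambda,\alpha_i)>0$. Otherwise the
$f_i$ with $i\in Z'$ would kill the highest weight vector. As they commute with
the $f_j$ for $j\in Z\setminus Z'$, this would force $V_\mu=0$. So all $\eta_i$
vanish, and $\delta^*\omega=\sum_iT_i\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:vanishing}]
Since $C$ is finite-dimensional, $\ker d$ is the orthogonal sum of $\ker\square$
and $\im d$. By Lemma \ref{L:harmonic}, $\im\delta$ is orthogonal to
$\ker\square$. Therefore
\begin{equation}\label{E:key}
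 \ker d\cap\im\delta\subset\im d.
\end{equation}
Fix $k>0$. We claim that every $\omega\in C^{k,p}$ with $d\delta\omega=0$ lies
in $\im d+\im\delta$. We use induction on $p$, starting from $C^{k,-1}=0$. By
\eqref{E:key}, $\delta\omega=d\omega'$ for some $\omega'\in C^{k,p-1}$. Then
$d\delta\omega'=-\delta^2\omega=0$, so by induction $\omega'=d\eta+\delta\zeta$
with $\zeta\in C^{k-1,p}$. It follows that $\delta(\omega+d\zeta)=0$, and Lemma
\ref{L:poincare} gives $\omega+d\zeta\in\im\delta$. This proves the claim.

Finally, let $\omega\in C^{k,p}$ be $d$-closed. Then $d\delta\omega=0$, so
$\omega=d\eta+\delta\zeta$ for some $\eta,\zeta$. The element $\delta\zeta$ is
$d$-closed, hence $d$-exact by \eqref{E:key}. So $\omega$ is $d$-exact.
\end{proof}

\section{Brylinski filtrations in other types}\label{S:indefinite}

The affine hypothesis was used only to identify $F$ with ${}^{\mfs}F$. The Euler
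characteristic argument of Section \ref{S:statements} therefore proves the
following.

\begin{cor}\label{C:general}
Let $\mfg$ be any symmetrizable Kac-Moody algebra, and let $\mu$ be a dominant
weight of $V=\mcL(\lambda)$. Then $m^\lambda_\mu(q)$ is the Poincar\'e series of
the filtration
\[
 F^p=\{v\in V_\mu:(Gz)^{p+1}v=0\text{ for every }z\in\mfn\},
\]
where $G$ inverts $\rho^\vee-(\mu,\rho^\vee)$ on $\bigoplus_{\nu>\mu}V_\nu$. In
particular, $m^\lambda_\mu(q)$ has non-negative coefficients.
\end{cor}

The operator $d+\delta$ is the Koszul differential for the action of $\mfn$ on
$V$-valued polynomials on the affine space $\rho^\vee+\mfn$. By Lemma
\ref{L:symbol}, $\sum_pv_p$ is the invariant polynomial with value $v$ at
$\rho^\vee$, so $F$ is the degree filtration of \cite{slofstra}. Theorem
\ref{T:vanishing} and Corollary \ref{C:general} thus remove the condition on the
support of $\lambda-\mu$ from \cite[Proposition 5.1 and Corollary 5.2]{slofstra}.

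The comparison of filtrations in Section \ref{S:reduction} applies to any graded
abelian subalgebra $\mathfrak a\subset\mfn$ containing $e$ such that
$\mfn=\mathfrak a+[\mfb,e]$. In finite type, $\mathfrak a=\C e$ gives the
theorem of Brylinski and Broer. Taking direct sums of these subalgebras covers
direct sums of algebras of finite and affine type.

\end{document}
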